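\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hk}{\widehat\kappa_n}
\newcommand{\ks}{\kappa_n^\star}
\newcommand{\gs}{\gamma_n^\star}
\newcommand{\hth}{\widehat\theta}
\newcommand{\hL}{\widehat L}
\newcommand{\hPhi}{\widehat\Phi}

\title{Max-margin classifiers under second-moment assumptions:\\ universality, the separability threshold, and polynomial scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}

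\begin{document}
\maketitle

\begin{abstract}
We study max-margin classification with $n$ samples and $p\asymp n$ features. Montanari, Ruan, Saeed and Sohn showed that the margin and test error agree with those of a Gaussian model, for independent subgaussian features and for random features with a restricted class of smooth activations. We prove this for every square-integrable activation, including ReLU, and for i.i.d.\ features of finite variance. We also prove that the separability threshold is universal: below it no separating hyperplane exists, however small its margin. In particular, the Cand\`es--Sur transition for logistic regression requires only two moments.

These results follow from a general theorem, which expresses the margin, the test error and the threshold through deterministic convex programs. It needs no model for the labels and no central limit theorem for the features. It covers random features whenever $p$ is at most polynomial in the input dimension $d$, including regimes where the Gaussian prediction is wrong. For $d^k\ll p\ll d^{k+1}$ we obtain explicit limits.
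\end{abstract}

\section{Introduction}
\subsection{Motivation and overview of results}

Let $(x_i,y_i)_{i\le n}$ be i.i.d.\ copies of $(x,y)\in\R^p\times\{\pm1\}$. The maximum margin is
\[
\hk=\max_{\|\theta\|\le1}\min_{i\le n}y_i\ip{x_i}{\theta}.
\]
The data are linearly separable exactly when $\hk>0$. The maximizer $\hth_{\rm MM}$ is then unique, and its test error is $R_n=\P_{(x,y)}(y\ip{x}{\hth_{\rm MM}}\le0)$.

Montanari, Ruan, Saeed and Sohn \cite{MRSS} proved that $\hk$ and $R_n$ can be computed in a Gaussian model in two cases: random features $x=\sigma(Wz)$, $z\in\R^d$, with $n\asymp p\asymp d$, and features with independent subgaussian entries. Their theorems leave three questions open.
\begin{enumerate}
\item[{\sf Q1.}] \emph{Which activations and entry distributions are universal?} In \cite{MRSS}, $\sigma$ has two bounded derivatives and $\E\sigma(G)=\E\sigma''(G)=0$ for $G\sim{\sf N}(0,1)$. ReLU violates all of these conditions. The authors expect them to be unnecessary.
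\item[{\sf Q2.}] \emph{Is separability itself universal?} Below the Gaussian threshold, \cite{MRSS} gives $\hk\to0$. This does not exclude separation with a vanishing margin.
\item[{\sf Q3.}] \emph{What happens when $n$ and $p$ are not proportional to $d$?}
\end{enumerate}

We treat the three questions together. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\Sigma=\E xx^{\sf T}$, and let $Z,Z_1,\dots,Z_p$ be standard normal variables independent of each other and of everything else. For $\zeta=(m,b)\in\R^p\times\R_+^p$, put
\[
S(\zeta)=y\ip xm+\sum_j\sqrt{\lambda_j}\,b_jZ_j,\qquad
\Gamma(\zeta)=\frac1{\sqrt n}\sum_j\sqrt{\lambda_j}\,b_j,
\]
and $\Phi(\kappa,\zeta)=\|(\kappa-S(\zeta))_+\|_{L^2}-\Gamma(\zeta)$. Define
\begin{equation}\label{eq:programs}
\ks=\max\{\kappa:\ \Phi(\kappa,\zeta)\le0,\ \|\zeta\|\le1\},\qquad
\gs=\inf_{m\in\R^p}\E\big(Z-y\ip xm\big)_+^2 .
\end{equation}
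Both programs are convex and deterministic, and they use the true law of $(x,y)$. Our results are as follows.
\begin{enumerate}
\item For a general class of distributions, $\hk=\ks+o_\P(1)$, the test error is determined by the optimal $\zeta$, and separability has a sharp transition at $p/n=\gs$ (Theorems \ref{thm:margin} and \ref{thm:threshold}).
\item In the two models of \cite{MRSS}, all three quantities agree with the Gaussian ones for every $\sigma\in L^2$ and for i.i.d.\ entries of finite variance (Theorem \ref{thm:univ}). Without two moments the Gaussian model is not defined.
\item For random features with $d^k\ll p\ll d^{k+1}$, the programs reduce to an optimization over univariate polynomials of degree at most $k$ (Theorem \ref{thm:poly}).
\end{enumerate}
The general theorems also apply when $p\asymp d^k$ with $k\ge2$, but there we do not reduce \eqref{eq:programs} to a finite-dimensional problem. We obtain no rates of convergence.

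\subsection{Technical innovation}

The proof in \cite{MRSS} replaces the features by Gaussian ones. This uses a bound $O(\sqrt n)$ on the norm of the feature matrix and a central limit theorem for projections of $x$. Both can fail in our setting. We instead compute the asymptotics directly, and compare with the Gaussian model only at the level of \eqref{eq:programs}. There are three main steps.

\emph{First,} we analyze ridge-regularized empirical risk minimization (ERM) assuming only uniform integrability and a weak law of large numbers for quadratic forms. We approximate the loss by one that satisfies $|\ell'''|\le C\ell''$. The leave-one-out errors can then be measured in the norm given by the Hessian, and the norm of the feature matrix never enters.

\emph{Second,} to exclude all separating hyperplanes, we reserve a small fraction of the sample. The Rademacher complexity of the classifiers that fit the remaining points is controlled by another convex ERM problem. Below the threshold this complexity vanishes, so the reserved points eliminate all of these classifiers at once.

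\emph{Third,} to compare with the Gaussian model, we show that any $m$ in \eqref{eq:programs} can be replaced by an explicit vector whose projection is asymptotically Gaussian and smaller in the convex order. No $\ell_\infty$ bound on $\hth_{\rm MM}$ is needed.

Section \ref{sec:related} discusses related work, and Section \ref{sec:main} states the results. Section \ref{sec:proofs} derives them from auxiliary statements proved in Sections \ref{sec:erm}--\ref{sec:reduction}.

\section{Further related work}\label{sec:related}

For random labels, the separability threshold is due to Cover \cite{Cover}. The Gaussian margin was predicted by Gardner \cite{Gardner} and established in \cite{ST}. For Gaussian features with informative labels, the threshold is due to Cand\`es and Sur \cite{CS}, and the margin and test error to Montanari, Ruan, Sohn and Yan \cite{MRSY}. The programs \eqref{eq:programs} are non-Gaussian versions of their formulas. The threshold was extended to elliptical designs in \cite{TY}. Conditions for non-separability of other non-Gaussian designs, without sharp constants, are given in \cite{CLM}.

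Gaussian universality for ERM with random features was proved in \cite{HL,MS}. Two recent lines of work go beyond Gaussian equivalence.
\begin{itemize}
\item The description of the test score as a projection of $x$ plus independent Gaussian noise appears in \cite{ML} for linear factor mixtures and, partly heuristically, in \cite{YLTL}; see also \cite{Louart}. Zhang, Louart, Tiomoko and Liao \cite{ZLTL} prove it for smooth Lipschitz losses and a wide class of convex penalties. They assume a dimension-free Poincar\'e inequality and $\|\Sigma\|=O(1)$. The fixed-point equations behind our Proposition \ref{prop:erm} are the ones in these papers. That proposition treats only quadratic penalties, but it removes the Poincar\'e assumption, as our applications require.
\item Wen, Hu, Lu, Fan and Misiakiewicz \cite{WHLFM} show that Gaussian equivalence fails for random features when $n\asymp p\asymp d^2$. They prove a conditional Gaussian equivalence for regularized ERM in that regime, use the resulting model to describe the interpolation transition, and announce an extension to higher scalings. Theorem \ref{thm:poly} exhibits the same non-Gaussian effect for the hard margin.
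\end{itemize}

We take from \cite{MRSS} the use of restricted strong convexity to bound the dual optimum. The leave-one-out method follows El Karoui \cite{EK}, and the condition $|\ell'''|\le C\ell''$ is from Bach \cite{Bach}. Our two uses of Stein's method are modeled on \cite{Cha08,Cha09}. Lemma \ref{lem:smallball} is an instance of the small-ball method \cite{KM}.

\section{Main results}\label{sec:main}

Throughout, $n\to\infty$ with $c\le p/n\le C$, and the law of $(x,y)$ depends on $n$. Constants $c,C>0$ do not depend on $n$, and ``w.h.p.'' means with probability tending to one. We write $\|\cdot\|$ for the Euclidean and operator norms, $t_-=(-t)_+$, and
\[
\|v\|_\Sigma^2=\ip v{\Sigma v},\qquad \|b\|_\lambda^2=\sum_j\lambda_jb_j^2,\qquad \|\zeta\|_\Sigma^2=\|m\|_\Sigma^2+\|b\|_\lambda^2 .
\]

A family of random variables $V$, depending on $n$, is \emph{square-UI} if
\[
\lim_{M\to\infty}\limsup_n\sup_V\E[V^2\one_{|V|>M}]=0 .
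\]
It suffices that, for every $\varepsilon>0$ and large $n$, each $V$ be the sum of a variable with $L^4$ norm at most $C_\varepsilon$ and one with $L^2$ norm at most $\varepsilon$. In a square-UI family, $\E V^2\ge c$ implies $\P(|V|\ge c')\ge c'$.

\subsection{General features}

Let $X\in\R^{n\times p}$ have rows $x_i$. The features need not be centered, and $\|\Sigma\|$ may diverge. We use the following conditions.
\begin{itemize}
\item[{\sf(H1)}] $\Sigma\succeq cI$, $\tr\Sigma\le Cp$, and $\{\ip xv:\|v\|_\Sigma=1\}$ is square-UI.
\item[{\sf(H2)}] With $\tilde x=\Sigma^{-1/2}x$, we have $\sup_{\|B\|\le1}\E|\ip{\tilde x}{B\tilde x}-\tr B|=o(p)$.
\item[{\sf(H3)}] W.h.p., $\|X^{\sf T}u\|\ge c\sqrt n\|u\|-C\|u\|_1$ for all $u\in\R^n$.
\item[{\sf(H4)}] If, along a subsequence, $\|v_n\|_\Sigma=1$, $\|v_n\|\to0$ and $y\ip x{v_n}\to T$ in law, then $\P(T=0)=0$ and $\P(T<0)>0$.
\item[{\sf(H5)}] For large $n$, $\E(y\ip xv)_-\ge c\|v\|_\Sigma$ for all $v$.
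\end{itemize}
Condition {\sf(H2)} is the usual hypothesis for the Marchenko--Pastur law \cite{BZ,Yaskov}, and {\sf(H3)} is the restricted strong convexity of \cite{MRSS}. Condition {\sf(H4)} is vacuous if $\|\Sigma\|=O(1)$. Condition {\sf(H5)} says that no linear classifier is asymptotically perfect.

\begin{theorem}[Margin and test error]\label{thm:margin}
Under {\sf(H1)}--{\sf(H4)}, $\ks=O(1)$ and $\hk=\ks+o_\P(1)$. If $\liminf\ks>0$, then the first program in \eqref{eq:programs} has a unique maximizer $\zeta^\star$, and
\[
R_n=\P\big(S(\zeta^\star)\le0\big)+o_\P(1).
\]
\end{theorem}

\begin{theorem}[Separability threshold]\label{thm:threshold}
Assume {\sf(H1)}--{\sf(H5)}.
\begin{enumerate}
\item[(a)] If $\liminf(p/n-\gs)>0$, then $\liminf\ks>0$, and the data are separable w.h.p.
\item[(b)] If $\limsup(p/n-\gs)<0$, then w.h.p.\ no $\theta\ne0$ satisfies $y_i\ip{x_i}\theta\ge0$ for all $i$.
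\end{enumerate}
\end{theorem}

\subsection{Two feature models and their Gaussian equivalents}

Let $h_l$ be the orthonormal Hermite polynomials. For $\sigma\in L^2({\sf N}(0,1))$, write $\sigma=\sum_l\mu_lh_l$ and $s_k^2=\sum_{l>k}\mu_l^2$. The functions $\sigma$ and $f$ below do not depend on $n$.

\begin{assumption}[Random features]\label{ass:rf}
The rows $w_j$ of $W\in\R^{p\times d}$ are i.i.d.\ uniform on the unit sphere, and $z\sim{\sf N}(0,I_d)$ is independent of $W$. For a unit vector $\beta^\star$ and a measurable $f:\R\to[0,1]$,
\[
x=\sigma(Wz),\qquad \P(y=1\mid z)=f(G),\qquad G=\ip{\beta^\star}z .
\]
Here $\sigma\in L^2({\sf N}(0,1))$, and $p\le d^{r-\epsilon}$ for some fixed $\epsilon>0$ and $r$ with $\mu_r\ne0$.
\end{assumption}

If $\sigma$ is not a polynomial, the last condition just says $p\le d^{O(1)}$. If $p\asymp d$, it says that $\sigma$ is not affine. The Gaussian equivalent has the same labels and features
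\[
g=\mu_0\one+\mu_1Wz+s_1\tilde z,\qquad \tilde z\sim{\sf N}(0,I_p)\text{ independent}.
\]
For affine $\sigma$ the two models coincide. All population quantities are computed conditionally on $W$. We say that a condition holds if it holds along every sequence of matrices $W$ chosen from certain sets of probability $1-o(1)$.

\begin{assumption}[Independent features]\label{ass:ind}
The coordinates of $x$ are independent, centered and square-UI, with variances in $[c,C]$. Moreover $\P(y=1\mid x)=f(G)$ with $G=\ip{\theta^\star}x$, where $\|\theta^\star\|=1$, $\|\theta^\star\|_\infty\to0$, and $f:\R\to[0,1]$ is continuous almost everywhere.
\end{assumption}

This includes i.i.d.\ entries with any fixed centered law of finite positive variance. The Gaussian equivalent replaces $x$ by $g\sim{\sf N}(0,\Sigma)$, both in the features and in the labels.

\begin{proposition}\label{prop:verify}
Under Assumption \ref{ass:ind}, {\sf(H1)}--{\sf(H4)} hold. Under Assumption \ref{ass:rf}, {\sf(H1)}--{\sf(H3)} hold, and so do {\sf(H4)} and {\sf(H5)} if $0<f<1$ almost everywhere. The same is true of the Gaussian equivalents, provided in the second case that $\sigma$ is not affine.
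\end{proposition}

\subsection{Universality theorem}

Superscripts $x$ and $g$ refer to a model and to its Gaussian equivalent.

\begin{theorem}[Universality]\label{thm:univ}
Consider one of the following settings:
\begin{enumerate}
\item[(I)] Assumption \ref{ass:rf} holds, $p\asymp d$, and either $0<\E f(G)<1$ or $\mu_0=0$;
\item[(II)] Assumption \ref{ass:ind} holds.
\end{enumerate}
Then $\hk^x-\hk^g\to0$ and $\gamma_n^{\star x}-\gamma_n^{\star g}\to0$ in probability. Moreover, for any fixed $\varepsilon>0$:
\begin{enumerate}
\item[(a)] If $p/n\ge\gamma_n^{\star g}+\varepsilon$ w.h.p., then both data sets are separable w.h.p., and $R_n^x-R_n^g\to0$ in probability.
\item[(b)] If $p/n\le\gamma_n^{\star g}-\varepsilon$ w.h.p., then the conclusion of Theorem \ref{thm:threshold}(b) holds for both data sets.
\end{enumerate}
\end{theorem}

The only case that (I) excludes is that of constant labels with $\mu_0\ne0$.

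\begin{remark}
In setting (II), Jensen's inequality gives $\gamma_n^{\star g}=\inf_{t\in\R}\E(Z-ty\ip{\theta^\star}g)_+^2$. For logistic $f$, this is the boundary of \cite{CS} for the model without intercept. The logistic maximum likelihood estimate exists in case (b) and does not exist in case (a). Both conclusions are unchanged if the features are multiplied by an invertible matrix, so correlated designs of that form are covered too.
\end{remark}

\subsection{Implications for polynomial scalings}

Let $G\sim{\sf N}(0,1)$, and let $Y\in\{\pm1\}$ satisfy $\P(Y=1\mid G)=f(G)$. Define
\[
\mathcal Q_k=\operatorname{span}\{h_l:\ l\le k,\ \mu_l\ne0\},\qquad
\Psi_k(\kappa)=\min_{q\in\mathcal Q_k}\E\big(\kappa+Z-Yq(G)\big)_+^2 .
\]
If $0<f<1$ a.e., the objective is strictly convex and coercive in $q$. The minimizer is then unique, and $\Psi_k$ is convex and strictly increasing.

\begin{theorem}[Polynomial scalings]\label{thm:poly}
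Suppose that Assumption \ref{ass:rf} holds with $0<f<1$ a.e., that $p/n\to\gamma$, and that $d^k\ll p\ll d^{k+1}$ for an integer $k\ge0$. If $\gamma<\Psi_k(0)$, then w.h.p.\ the data are not separable. If $\gamma>\Psi_k(0)$, let $\kappa_k>0$ solve $\Psi_k(\kappa_k)=\gamma$, with minimizer $q_k$. Then, in probability,
\[
\hk\to s_k\kappa_k,\qquad R_n\to\P\big(Yq_k(G)\le Z\big).
\]
\end{theorem}

For $k\ge2$, these limits can differ from the Gaussian ones. Take ReLU and an even $f$ with $\E Y=0$ and $\E[Yh_2(G)]\ne0$. Then $\E[yg]=0$, so the Gaussian threshold is $1/2$, whereas $\Psi_2(0)<1/2$.

\section{Proofs of main results}\label{sec:proofs}

Write $a=yx$ and $a_i=y_ix_i$. Conditions {\sf(H1)}--{\sf(H3)} are unchanged when $x$ is replaced by $a$. Our main tool is the following result, proved in Section \ref{sec:erm}. It is stated in whitened coordinates, where $S(\zeta)=\ip am+\sum_jb_jZ_j$ and $\Gamma(\zeta)=\ip\one b/\sqrt n$.

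\begin{proposition}\label{prop:erm}
Let $a$ satisfy {\sf(H1)} and {\sf(H2)} with $\Sigma=I$. Let $\ell:\R\to\R$ be a random convex function, possibly dependent on $a$, with $\ell'$ $1$-Lipschitz and $|\ell(0)|+|\ell'(0)|\le C$. Let $(a_i,\ell_i)$ be i.i.d.\ copies of $(a,\ell)$, and let $\Lambda$ be diagonal with entries in $[c,C]$. Define
\begin{align*}
\hL(\theta)&=\frac1n\sum_i\ell_i(\ip{a_i}\theta)+\frac12\ip\theta{\Lambda\theta},\\
L(\zeta)&=\inf_{\|V\|_{L^2}\le\Gamma(\zeta)}\E\ell(S(\zeta)+V)+\frac12\ip m{\Lambda m}+\frac12\ip b{\Lambda b},
\end{align*}
where $V$ ranges over functions of $(a,\ell,Z_1,\dots,Z_p)$. Let $\hth$ and $\zeta_L$ be the minimizers. Then $\min\hL=\min L+o_\P(1)$ and, for every Lipschitz $\psi$,
\[
\E_a\psi(\ip a\hth)=\E\psi(S(\zeta_L))+o_\P(1).
\]
\end{proposition}

Here $\E_a$ is the expectation over a fresh copy of $(a,\ell)$. We also use symmetrization and contraction \cite[Chapter 4]{LT}. For $1$-Lipschitz $\phi$ and $\rho>0$, they give
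\begin{equation}\label{eq:ulln}
\E\sup_{\|v\|\le\rho}\Big|\frac1n\sum_i\phi(\ip{a_i}v)-\E\phi(\ip av)\Big|\le4\rho\sqrt{\tr\Sigma/n}\le C\rho .
\end{equation}

\subsection{Proof of Theorem \ref{thm:margin}: margin and test error}

\subsubsection{Error bounds}
Put $\hPhi(\kappa,\theta)=\big(n^{-1}\sum_i(\kappa-\ip{a_i}\theta)_+^2\big)^{1/2}$. Both $\Phi$ and $\hPhi$ are jointly convex and positively homogeneous, hence subadditive. They are $1$-Lipschitz in $\kappa$.

\begin{lemma}\label{lem:error}
We have $\ks\le C$. There is $K_n=O_\P(1)$ such that w.h.p.\ $\hk\le K_n$ and, for all $\kappa\ge0$, $\zeta$ and $\theta$,
\begin{align}
\|\zeta\|_\Sigma&\le C\big(\|\zeta\|+\Phi(\kappa,\zeta)_+\big),&
\|\theta\|_\Sigma&\le K_n\big(\|\theta\|+\hPhi(\kappa,\theta)\big),\label{eq:apriori}\\
\kappa&\le\ks\|\zeta\|+C\,\Phi(\kappa,\zeta)_+,&
\kappa&\le\hk\|\theta\|+K_n\hPhi(\kappa,\theta).\label{eq:error}
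\end{align}
\end{lemma}

\begin{proof}
For large $n$ we have $\|v\|_\Sigma\le C(\|v\|+\E\ip av_-)$ for all $v$, since otherwise some subsequence would violate {\sf(H4)}. Together with \eqref{eq:ulln}, this gives the second bound in \eqref{eq:apriori}. For the first, use $\Gamma(\zeta)\le C\|\zeta\|$ and Jensen's inequality to get
\[
\E\ip am_-\le\E S(\zeta)_-\le\Phi(\kappa,\zeta)_++C\|\zeta\|,\qquad
\|b\|_\lambda\,\E Z_-\le\E S(\zeta)_-+\|m\|_\Sigma .
\]
It follows that $\ks\le\E S(\zeta^\star)+\Gamma(\zeta^\star)\le C$ and $\hk\le\|\hth_{\rm MM}\|_\Sigma+\|n^{-1}\sum_ia_i-\E a\|=O_\P(1)$.

Let $b^0_j=(p\lambda_j)^{-1/2}$ and $\zeta^0=(0,b^0)$. Then $S(\zeta^0)$ is standard normal, $\Gamma(\zeta^0)=\sqrt{p/n}$ and $\|\zeta^0\|\le C$. Hence $\Phi(-M,\zeta^0)\le-c$ for a large constant $M$. With $t=\Phi(\kappa,\zeta)_+/c$, subadditivity gives $\Phi(\kappa-tM,\zeta+t\zeta^0)\le0$. So $\kappa-tM\le\ks\|\zeta+t\zeta^0\|$, which is the first bound in \eqref{eq:error}.

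For the second we argue as in \cite{MRSS}. By the minimax theorem, $\hk=\|\sum_iu_ia_i\|$ for some probability vector $u$. By {\sf(H3)}, $\sqrt n\|u\|\le C(1+\hk)$. Finally,
\[
\kappa-\hk\|\theta\|\le\sum_iu_i(\kappa-\ip{a_i}\theta)\le\sqrt n\|u\|\,\hPhi(\kappa,\theta).\qedhere
\]
\end{proof}

\subsubsection{The margin}
For a bounded deterministic sequence $\kappa\ge0$ and for $\eta>0$, let
\[
\widehat F(\theta)=\frac{\hPhi(\kappa,\theta)^2}\eta+\|\theta\|^2+\eta\|\theta\|_\Sigma^2,\qquad
F(\zeta)=\frac{\Phi(\kappa,\zeta)_+^2}\eta+\|\zeta\|^2+\eta\|\zeta\|_\Sigma^2 .
\]
Note that $\inf_{\|V\|_{L^2}\le\Gamma}\|(\kappa-S-V)_+\|_{L^2}=\Phi_+$. After diagonalizing $\Sigma$ and whitening, $\widehat F$ and $F$ are therefore $2/\eta$ times the objectives of Proposition \ref{prop:erm}, with $\ell(t)=\frac12(\kappa-t)_+^2$ and $\Lambda=\eta\Sigma^{-1}+\eta^2I$. By a diagonal argument, we may let $\eta=\eta_n\to0$ so slowly that $\min\widehat F=\min F+o_\P(1)$ and the conclusion about minimizers still holds.

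Take $\kappa=\ks$. By \eqref{eq:apriori}, $F(\zeta^\star)\le1+o(1)$. So the minimizers $\tilde\zeta$ and $\tilde\theta$ satisfy
\begin{equation}\label{eq:near}
\|\tilde\zeta\|\le1+o(1),\quad\Phi(\ks,\tilde\zeta)\le o(1),\qquad
\|\tilde\theta\|\le1+o_\P(1),\quad\hPhi(\ks,\tilde\theta)=o_\P(1).
\end{equation}
Now \eqref{eq:error} gives $\ks\le\hk+o_\P(1)$.

Next take $\kappa=\ks+\delta$ with $\delta>0$ fixed. On the event $\{\hk\ge\kappa\}$, we have $\widehat F(\hth_{\rm MM})\le1+o_\P(1)$. If the probability of this event did not vanish, then $\min F\le1+o(1)$ along a subsequence. By \eqref{eq:error} this would give $\kappa\le\ks+o(1)$, a contradiction. Thus $\hk=\ks+o_\P(1)$.

\subsubsection{The test error}
Assume $\liminf\ks>0$. By homogeneity every maximizer has norm one, and by convexity it is then unique. Call a sequence $\zeta$ \emph{nearly optimal} if $\|\zeta\|\le1+o(1)$ and $\Phi(\ks,\zeta)\le o(1)$.

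\begin{lemma}\label{lem:stable}
Every nearly optimal $\zeta$ satisfies $\|\zeta-\zeta^\star\|_\Sigma\to0$. Also $\|\tilde\theta-\hth_{\rm MM}\|_\Sigma=o_\P(1)$.
\end{lemma}

\begin{proof}
Write $\kappa=\ks$ and $\bar\zeta=(\zeta+\zeta^\star)/2$. By convexity and \eqref{eq:error}, $\|\bar\zeta\|\to1$, so $\|\zeta-\zeta^\star\|\to0$. Hence $\Gamma$ takes the same value at $\zeta$, $\zeta^\star$ and $\bar\zeta$, up to $o(1)$. Also $\Phi(\kappa,\bar\zeta)\ge-o(1)$, because $\Phi(\kappa,\bar\zeta)=-s<0$ implies $\kappa+s\le\kappa\|\bar\zeta\|$. For $N_0=(\kappa-S(\zeta^\star))_+$ and $N_1=(\kappa-S(\zeta))_+$, we get
\[
\max_k\|N_k\|_{L^2}\le\Gamma(\bar\zeta)+o(1)\le\|(N_0+N_1)/2\|_{L^2}+o(1).
\]
The parallelogram law gives $\|N_0-N_1\|_{L^2}\to0$.

Fix $t>0$. Let $D=S(\zeta)-S(\zeta^\star)$ and $E=\{|D|\le4t\}\cup\{|N_0-N_1|>t\}$. Outside $E$, one of $\kappa-S(\zeta)$ and $\kappa-S(\zeta^\star)$ is at most $t$, and the other is at most $-3t$. Therefore
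\[
(\kappa+t-S(\bar\zeta))_+\le(\kappa-S(\bar\zeta))_++t\one_E .
\]
Applying \eqref{eq:error} to $(\kappa+t,\bar\zeta)$ gives $t\le Ct\,\P(E)^{1/2}+o(1)$. Thus
\begin{equation}\label{eq:atom}
\liminf_n\P(|D|\le4t)\ge C^{-2}\qquad\text{for every }t>0 .
\end{equation}
The variable $D$ is $\ip a{m-m^\star}$ plus an independent Gaussian of variance $\|b-b^\star\|_\lambda^2$. By \eqref{eq:atom}, this variance tends to zero. Since $\|m-m^\star\|\to0$, \eqref{eq:atom} and {\sf(H4)} then force $\|m-m^\star\|_\Sigma\to0$.

For the second claim, fix $\varepsilon>0$. On an event of probability at least $1-\varepsilon$, $K_n$ is bounded by a constant and the $o_\P(1)$ terms above are bounded by a deterministic null sequence. On this event, repeat the argument with $\kappa=\hk$, with $\Gamma=0$, and with the empirical law in place of $\P$. For $v=\tilde\theta-\hth_{\rm MM}$, it gives $\|v\|\to0$ and \eqref{eq:atom} for the empirical law of $\ip{a_i}v$. By \eqref{eq:ulln}, applied to a Lipschitz function between $\one_{[-4t,4t]}$ and $\one_{[-8t,8t]}$, the bound passes to the law of $\ip av$. We conclude by {\sf(H4)} as before.
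\end{proof}

By Proposition \ref{prop:erm}, \eqref{eq:near} and Lemma \ref{lem:stable}, we have $\E_a\psi(\ip a{\hth_{\rm MM}})=\E\psi(S(\zeta^\star))+o_\P(1)$ for Lipschitz $\psi$. It remains to check that no subsequential limit of $S(\zeta^\star)$ has an atom at $0$. If $\|b^\star\|_\lambda\ge c$, then $S(\zeta^\star)$ has a bounded density. If $\|b^\star\|_\lambda\to0$, then $\Gamma(\zeta^\star)\le\sqrt{p/n}\,\|b^\star\|_\lambda\to0$, so $S(\zeta^\star)\ge\ks-o_\P(1)$. This proves Theorem \ref{thm:margin}.\qed

\subsection{Proof of Theorem \ref{thm:threshold}: the separability threshold}

By {\sf(H5)} and Jensen's inequality, $\E(Z-\ip am)_+^2\ge c\|m\|_\Sigma^2$. So the infimum defining $\gs$ is attained at some $m$ with $\|m\|_\Sigma\le C$. In case (a), the point $\zeta=(m,b^0)$ has $\|\zeta\|\le C$ and $\Phi(0,\zeta)=\sqrt{\gs}-\sqrt{p/n}\le-c$. Hence $\Phi(c,\zeta)\le0$ and $\ks\ge c/C$, and Theorem \ref{thm:margin} applies.

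In case (b), whiten so that $\Sigma=I$. Choose $\delta>0$ with $\sqrt{(1-\delta)\gs}-\sqrt{p/n}\ge c_0>0$ for large $n$. Give the samples independent marks $\omega_i$, equal to $0,1,-1$ with probabilities $1-\delta,\delta/2,\delta/2$. Let $J=\{i:\omega_i\ne0\}$ and
\[
\mathcal K=\{\theta:\ \|\theta\|\le1,\ \ip{a_i}\theta\ge0\ \text{for all }i\notin J\},\qquad
\Omega=\max_{\theta\in\mathcal K}\frac1n\sum_{i\in J}\omega_i\ip{a_i}\theta\ge0 .
\]
Apply Proposition \ref{prop:erm} with $\Lambda=\eta I$ and $\ell(t)=\frac12t_-^2\one_{\omega=0}-\omega t$. Evaluating $\hL$ on multiples of the maximizer above gives $\min\hL\le-\Omega^2/(2\eta)$.

On the population side, $\|S(\zeta)_-\|_{L^2}\ge\sqrt{\gs}\,\|b\|$ and $\E[\omega S(\zeta)]=0$. Every admissible $V$ has $\|V\|_{L^2}\le\sqrt{p/n}\,\|b\|$. By the triangle inequality,
\[
\E\ell(S(\zeta)+V)\ge\tfrac12c_0^2\|b\|^2-\sqrt{p/n}\,\|b\|\ge-C,
\]
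with $C$ independent of $\eta$. Thus $\Omega^2\le2C\eta+o_\P(1)$ for every $\eta>0$. Since $\E\Omega^2\le p/n$, it follows that $\E\Omega\to0$.

Conditionally on $J$ and $(a_i)_{i\notin J}$, the set $\mathcal K$ is fixed and $(\omega_i)_{i\in J}$ are independent random signs. Symmetrization and contraction give
\[
\E\max_{\theta\in\mathcal K}\frac1n\sum_{i\in J}\big(\E_a\ip a\theta_--\ip{a_i}\theta_-\big)\le2\,\E\Omega\to0 .
\]
This maximum is nonnegative, since $0\in\mathcal K$. If a unit vector satisfies all $n$ constraints, then by {\sf(H5)} the maximum is at least $c|J|/n$, and $|J|/n\to\delta$. Markov's inequality finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm:univ}: universality}

The \emph{score} of a vector $v$ is $y\ip xv$ or $y\ip gv$, according to the model. The next lemma is proved in Section \ref{sec:reduction}.

\begin{lemma}\label{lem:reduction}
In the settings of Theorem \ref{thm:univ}, both models satisfy {\sf(H4)}, and $\lambda_j^x-\lambda_j^g\to0$ uniformly outside a set of $o(p)$ indices.

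Moreover, fix one of the two models and vectors $v$ with $\|v\|_\Sigma\le C$ in that model. Every subsequence has a further subsequence, and vectors $m$ with $\|m\|\le\|v\|+o(1)$, along which the following hold in Wasserstein-$2$ distance.
\begin{enumerate}
\item[(i)] In both models, the score of $m$ converges to $T_0=Y(c_0+c_1G+N)$. Here $G$ is a nondegenerate centered Gaussian, $\P(Y=1\mid G)=f(G)$, and $N$ is a centered Gaussian independent of $(G,Y)$. If the features are centered, then $c_0=0$. In setting (I), $c_1\ne0$ implies $\Var N>0$.
\item[(ii)] In the chosen model, the score of $v$ converges to a variable $T_1$ with $\E\psi(T_0)\le\E\psi(T_1)$ for all convex $\psi$.
\end{enumerate}
\end{lemma}

\emph{Margin and test error.} By Proposition \ref{prop:verify} and the lemma, Theorem \ref{thm:margin} applies to both models. Let $(v,b)$ be optimal in one of them, with value $\kappa$. By \eqref{eq:apriori}, $\|(v,b)\|_\Sigma\le C$. Work along a subsequence, and take $m$ from the lemma.

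Obtain $b'$ from $b$ by setting the $o(p)$ exceptional coordinates to zero. This does not increase $\|b\|$ or $\|b\|_\lambda$, and by Cauchy--Schwarz it changes $\Gamma$ by $o(1)$. For $\zeta=(m,b')$, the value $\Gamma(\zeta)$ and the law of $S(\zeta)$ are asymptotically the same in the two models. By (ii) and Jensen's inequality, $\Phi(\kappa,\zeta)\le o(1)$ in both.

Either model could have been chosen, so \eqref{eq:error} gives $\kappa_n^{\star x}-\kappa_n^{\star g}\to0$. If these values are bounded away from zero, then $\zeta$ is nearly optimal in both models. Lemma \ref{lem:stable} and the last paragraph of the proof of Theorem \ref{thm:margin} then give $R_n^x-R_n^g\to0$.

\emph{Threshold.} Suppose first that {\sf(H5)} holds in both models. The minimizers defining $\gs$ are then bounded. Applying the lemma to each of them, with $\psi(t)=\E(Z-t)_+^2$, gives $\gamma_n^{\star x}-\gamma_n^{\star g}\to0$. Theorem \ref{thm:threshold} yields (a) and (b).

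Otherwise, along a subsequence, some $v$ with $\|v\|_\Sigma=1$ has $T_1\ge0$. Since $\E T_1^2=1$, (ii) gives $T_0\ge0$ and $\E T_0=\E T_1>0$. This forces $N=0$. In setting (I) it follows that $c_1=0$, $c_0\ne0$ and $Y$ is constant, which is excluded. In setting (II) it follows that $f$ is a.e.\ the indicator of $\R_+$ or of $\R_-$. Then, in both models, $\limsup_n\E(Z-t\ip a{\theta^\star})_+^2$ is arbitrarily small for a suitable fixed $t$. So both thresholds tend to zero, and the proof of Theorem \ref{thm:threshold}(a) applies with $m=t\theta^\star$.\qed

\subsection{Proof of Theorem \ref{thm:poly}: polynomial scalings}\label{sec:poly}

We recall some standard facts; see \cite{GMMM}. For unit vectors $e,e'$,
\[
\E[h_l(\ip ez)h_{l'}(\ip{e'}z)]=\one_{l=l'}\ip e{e'}^l .
\]
Hence $\Sigma=\sum_l\mu_l^2(WW^{\sf T})^{\circ l}$, where $\circ l$ is the entrywise power. Let $P_l$ be the Gegenbauer polynomial for the sphere in $\R^d$, with $P_l(1)=1$, and let $N_l\sim d^l/l!$ be the dimension of the spherical harmonics of degree $l$. For uniform $w$,
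\[
N_l\,\E[P_l(\ip we)P_{l'}(\ip w{e'})]=\one_{l=l'}P_l(\ip e{e'}),
\]
and $\sqrt{N_l}P_l(t/\sqrt d)\to h_l(t)$ coefficientwise. The monomial $t^l$ is a nonnegative combination of $P_0,\dots,P_l$, in which the coefficient of $P_l$ tends to one.

The following three facts hold w.h.p.\ over $W$.

\emph{(i) If $\|m\|\le C$, then $\E[\ip xm\mid G]$ is within $o(1)$ in $L^2$ of some $q(G)$ with $q\in\mathcal Q_k$.} The conditional expectation equals $\sum_l\mu_l\big(\sum_jm_j\ip{w_j}{\beta^\star}^l\big)h_l(G)$. The terms with $l>k$ have total squared norm at most $C\sum_j\ip{w_j}{\beta^\star}^{2k+2}$, whose mean is $O(p/d^{k+1})$.

\emph{(ii) Every $q(G)$ with $q\in\mathcal Q_k$ is an $L^2$ limit of $\ip xm$ with $\|m\|\to0$.} For $l\le k$, let $m_j=N_lP_l(\ip{w_j}{\beta^\star})/p$, and let $\bar h(z)$ be the mean of $\ip xm$ over $W$. Both $\E_W\|m\|^2$ and $\E_W\|\ip xm-\bar h\|_{L^2}^2$ are $O(N_l/p)=o(1)$. Put $t=\ip w{\beta^\star}$ and $\pi_i=N_l\E[t^iP_l(t)]$. The identities above give
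\[
\|\bar h\|_{L^2}^2=\sum_i\mu_i^2\pi_i,\qquad \E[\bar h\,h_l(G)]=\mu_l\pi_l .
\]
Here $\pi_i=0$ for $i<l$, $\pi_l\to1$, and $\pi_i^2\le N_l\E t^{2l+2}\to0$ for $i>l$. So $\bar h-\mu_lh_l(G)\to0$ in $L^2$.

\emph{(iii) All but $o(p)$ eigenvalues of $\Sigma$ equal $s_k^2+o(1)$.} The terms with $l\le k$ have total rank $O(d^k)=o(p)$. The sum of the other terms, minus $s_k^2I$, has expected squared Frobenius norm $O(p^2/d^{k+1})=o(p)$.

Conditions {\sf(H1)}--{\sf(H5)} hold by Proposition \ref{prop:verify}, and $s_k>0$ because $r>k$. Jensen's inequality with (i), together with (ii), gives $\gs\to\Psi_k(0)$. Theorem \ref{thm:threshold} proves the first claim.

Let $\gamma>\Psi_k(0)$, and let $\kappa>0$ be a limit point of $\ks$. Take the optimal $(m,b)$, set the exceptional coordinates of $b$ to zero as in the previous proof, and apply (i). In the limit we obtain $q\in\mathcal Q_k$ and $\alpha\in[0,s_k]$ with
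\[
\|(\kappa+\alpha Z-Yq(G))_+\|_{L^2}\le\alpha\sqrt\gamma .
\]
Here $\alpha>0$, since $Yq(G)\ge\kappa$ cannot hold almost surely. So $\Psi_k(\kappa/\alpha)\le\gamma$, and $\kappa\le s_k\kappa_k$.

Conversely, let $m$ represent $s_kq_k$ as in (ii). Let $b$ be the unit vector that is constant on the non-exceptional coordinates and zero elsewhere. Then $\zeta=(m,b)$ has $\|\zeta\|\to1$ and $\Phi(s_k\kappa_k,\zeta)\to0$. By \eqref{eq:error}, $\ks\to s_k\kappa_k$, and $\zeta$ is nearly optimal. Theorem \ref{thm:margin} and Lemma \ref{lem:stable} give the two limits.\qed

\section{The ERM problem: proof of Proposition \ref{prop:erm}}\label{sec:erm}

Call a sample \emph{active} if $\|a_i\|^2\le2p$. Until Section \ref{sec:remove}, we assume in addition that
\begin{equation}\label{eq:regular}
|\ell'|\le C,\qquad|\ell'''|\le C\ell'',\qquad\ell\equiv0\ \text{ if }\|a\|^2>2p .
\end{equation}

\subsection{Leave-one-out expansion}

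Let $\hL_i$ be $\hL$ without its $i$th term, and let $\theta^{(i)}$ minimize it. Put $H=\nabla^2\hL(\hth)$, $H_i=\nabla^2\hL_i(\theta^{(i)})$, and
\[
r_i=\ip{a_i}\hth,\quad t_i=\ip{a_i}{\theta^{(i)}},\quad u_i=-\ell_i'(r_i),\quad
\Delta_i=\hth-\theta^{(i)},\quad\delta_i=\frac{u_i}nH_i^{-1}a_i .
\]
Strong convexity gives
\[
\|\hth\|\le C\Big\|\frac1n\sum_i\ell_i'(0)a_i\Big\|,\qquad\|\Delta_i\|\le\frac Cn|\ell_i'(t_i)|\,\|a_i\| .
\]
The average has a bounded mean and is a sum of independent terms of norm $O(n^{-1/2})$. So all moments of $\|\hth\|$ are bounded, and the same holds for $\|\theta^{(i)}\|$. Also $|r_i|\le C(1+|t_i|)$. By {\sf(H1)},
\begin{equation}\label{eq:ui}
t_i\text{ and }r_i\text{ are square-UI, uniformly in the constants of \eqref{eq:regular}.}
\end{equation}
Using \eqref{eq:regular}, we also have $\|\Delta_i\|,\|\delta_i\|\le C/\sqrt n$.

\begin{lemma}\label{lem:loo}
The quantities $\sqrt n\|\Delta_1-\delta_1\|$ and $\|\nabla^2\hL_1(\hth)^{-1}-H_1^{-1}\|$ are bounded and tend to zero in probability.
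\end{lemma}

\begin{proof}
Let $\varepsilon$ be the maximum of $|\ip{a_j}{\delta_1}|$ over active $j\ne1$, so $\varepsilon\le C$. For these $j$, the vectors $H_1^{-1}a_j$ have norm $O(\sqrt n)$ and are independent of $a_1$. By {\sf(H1)},
\[
\P(\varepsilon>t)\le n\sup_{\|v\|=1}\P(|\ip av|>ct\sqrt n)\to0\qquad\text{for every }t>0 .
\]
By \eqref{eq:regular}, $\ell''(s+h)\le e^{C|h|}\ell''(s)$. Hence $\nabla^2\hL_1\succeq cH_1$ within distance $C/\sqrt n$ of $\theta^{(1)}$. For the same reason, $\nabla\hL_1(\theta^{(1)}+\delta_1)=\bar H\delta_1$ with $e^{-C\varepsilon}H_1\preceq\bar H\preceq e^{C\varepsilon}H_1$. On the other hand, $\nabla\hL_1(\hth)=u_1a_1/n=H_1\delta_1$. So $e=\Delta_1-\delta_1$ satisfies
\[
c\|e\|_{H_1}^2\le\ip e{(H_1-\bar H)\delta_1}\le C\varepsilon\|e\|_{H_1}\|\delta_1\|_{H_1}.
\]
Since $\|\delta_1\|_{H_1}^2=u_1^2\ip{a_1}{H_1^{-1}a_1}/n^2\le C/n$, we get $\sqrt n\|e\|\le C\varepsilon$. Therefore $|\ip{a_j}{\Delta_1}|\le C\varepsilon$ for all active $j\ne1$, and $e^{-C\varepsilon}H_1\preceq\nabla^2\hL_1(\hth)\preceq e^{C\varepsilon}H_1$.
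\end{proof}

Below, a \emph{test function} is a map $\psi:\R\to\R$ with $|\psi(0)|+\|\psi\|_{\rm Lip}\le C$. It may depend on $n$ and on the fresh sample $(a,\ell)$.

\begin{lemma}\label{lem:conc}
The variances of $\min\hL$, of $\ip\hth{\Lambda\hth}$, and of $\E_a\psi(\ip a\hth)$ for a test function $\psi$ tend to zero.
\end{lemma}

\begin{proof}
We use the Efron--Stein inequality. For the first quantity, note that $n(\min\hL-\min\hL_1)$ lies between $\ell_1(r_1)$ and $\ell_1(t_1)$.

By mollification we may assume $|\psi''|\le C$. Each of the other two quantities is then $A(\hth)$ for a deterministic $A$ with $\|\nabla A(0)\|,\|\nabla^2A\|\le C$. With $v=\nabla A(\theta^{(1)})$,
\[
A(\hth)-A(\theta^{(1)})=\ip v{\delta_1}+\ip v{\Delta_1-\delta_1}+O(1/n).
\]
The first term is $O(1/n)$ in $L^2$, because $H_1^{-1}v$ is independent of $a_1$. The second is $o(n^{-1/2})$ in $L^2$ by Lemma \ref{lem:loo}.
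\end{proof}

\subsection{Gaussian fluctuations of the score}

Put $m=\E\hth$, $\xi=\hth-m$, $\alpha^2=\E\|\xi\|^2$ and $S=\ip am+\alpha Z$.

\begin{lemma}\label{lem:stein}
Let $B$ be deterministic with $\|B\|\le C$, and let $\phi$ be a test function with $|\phi''|\le C$. Then
\begin{equation}\label{eq:stein}
\E\big[\ip a{B\xi}\,\phi(\ip a\xi)\big]=\E\ip\xi{B\xi}\cdot\E\phi'(\ip a\xi)+o(1).
\end{equation}
Moreover, for every test function $\psi$,
\begin{equation}\label{eq:law}
\E_a\psi(\ip a\hth)-\E\psi(S)\to0\quad\text{in }L^2,
\end{equation}
and the same holds with $\theta^{(1)}$ in place of $\hth$.
\end{lemma}

\begin{proof}
Let $\mathcal F_i$ be generated by the first $i$ samples, and let $\Pi_i=\E[\,\cdot\mid\mathcal F_i]-\E[\,\cdot\mid\mathcal F_{i-1}]$. Let $\E_i$ integrate over sample $i$ only. Then $\xi=\sum_iD_i$, where $D_i=\Pi_i\Delta_i$ and $\E_iD_i=0$. With $T=\ip a\xi$ and $T_i=\ip a{\theta^{(i)}-m}$, the left side of \eqref{eq:stein} equals
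\[
\sum_i\E\big[\ip a{BD_i}\,(\phi(T)-\phi(T_i))\big].
\]
The difference between $\phi(T)-\phi(T_i)$ and $\phi'(T_i)\ip a{\Delta_i}$ is at most $C|\ip a{\Delta_i}|\min(1,|\ip a{\Delta_i}|)$. By {\sf(H1)}, this is $o(n^{-1/2})$ in $L^2$. By Lemma \ref{lem:loo}, we may also replace $\Delta_i$ by $\delta_i$, and $D_i$ by $\Pi_i\delta_i$. Up to $o(1)$, the sum is therefore
\[
\frac1n\sum_i\E\Big[\phi'(T_i)\,\frac1n\ip a{M_ia}\Big],\qquad M_i=n^2\,\E_i\big[B(\Pi_i\delta_i)\,\delta_i^{\sf T}\big].
\]
For every unit $v$, both $\E_i\ip v{\delta_i}^2$ and $\E_i\ip v{\Pi_i\delta_i}^2$ are at most $C/n^2$. So $\|M_i\|\le C$, and by {\sf(H2)} we may replace $\ip a{M_ia}$ by $\tr M_i$. By Lemma \ref{lem:conc}, we may then replace $\E_a\phi'(T_i)$ by the constant $\E\phi'(T)$. Finally,
\[
\frac1{n^2}\sum_i\E\tr M_i=\sum_i\E\ip{BD_i}{\Delta_i}+o(1)=\E\ip{B\xi}\xi+o(1).
\]
This proves \eqref{eq:stein}.

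By Lemma \ref{lem:conc}, it suffices to prove \eqref{eq:law} in expectation. This is clear along subsequences where $\alpha\to0$. If $\alpha\ge c$, solve Stein's equation
\[
\alpha^2\phi'(t)-t\phi(t)=\psi(\ip am+t)-\E_Z\psi(\ip am+\alpha Z).
\]
It has a solution with $\phi,\phi',\phi''$ uniformly bounded \cite[Lemma 2.4]{CGS}. Now apply \eqref{eq:stein} with $B=I$. The last claim follows from $\|\Delta_1\|\le C/\sqrt n$.
\end{proof}

\subsection{The fixed-point equations}

For $t\ge0$, let ${\sf p}_t=({\rm id}+t\ell')^{-1}$ and $U_t=-\ell'\circ{\sf p}_t$, so that ${\sf p}_t(s)=s+tU_t(s)$. When the argument is $t_1$, these maps are formed with $\ell_1$. We have $|U_t|\le|\ell'|\le(1+t)|U_t|$.

Let $\tau_1=\tr H_1^{-1}/n\le C$ and $\tau=\E\tau_1$. Lemma \ref{lem:loo} and {\sf(H2)} give $r_1=t_1+\tau_1u_1+o_\P(1)$, and hence $r_1={\sf p}_{\tau_1}(t_1)+o_\P(1)$.

We first show that $\tau_1$ can be replaced by $\tau$. The statistic $\hat\tau=\tr H^{-1}/n$ is symmetric in the samples and equals $\tau_1+o_\P(1)$. By Lemma \ref{lem:conc}, the training loss $n^{-1}\sum_i\ell_i(r_i)$ has vanishing variance, so its covariance with $\hat\tau$ vanishes. Let $\mathcal R(t)=\E\ell({\sf p}_t(S))$. Use exchangeability and then \eqref{eq:law}, which holds uniformly over $\psi=\ell\circ{\sf p}_t$, $t\le C$, by equicontinuity. We get
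\[
o(1)=\E[(\hat\tau-\E\hat\tau)\ell_1(r_1)]=\Cov(\tau_1,\mathcal R(\tau_1))+o(1).
\]
Now $\mathcal R'(t)=-\E[U_t(S)^2/(1+t\ell''({\sf p}_t(S)))]\le-c\,\E\ell'(S)^2$ for $t\le C$. So $\Var(\tau_1)\,\E\ell'(S)^2\to0$. Passing to subsequences, we may assume that one of the two factors tends to zero. If the second does, then $u_1$ and $U_\tau(t_1)$ tend to zero in $L^2$, by \eqref{eq:law}. In both cases,
\begin{equation}\label{eq:cavity}
u_1-U_\tau(t_1)\to0,\qquad r_1-{\sf p}_\tau(t_1)\to0\qquad\text{in }L^2 .
\end{equation}

Define
\[
U=U_\tau(S),\quad\chi=\|U\|_{L^2},\quad\nu=-\E U_\tau'(S)\ge0,\quad Q=(\Lambda+\nu I)^{-1},\quad b=\frac\chi{\sqrt n}\,Q\one ,
\]
and $\zeta=(m,b)$. Note that $-U_\tau'=(\ell''/(1+\tau\ell''))\circ{\sf p}_\tau$ is a test function.

\begin{lemma}\label{lem:fixed}
For deterministic diagonal $B$ with $\|B\|\le C$,
\[
\|\Lambda m-\E[Ua]\|\to0,\qquad\E\ip\xi{B\xi}=\ip b{Bb}+o(1),\qquad\Gamma(\zeta)=\tau\chi+o(1).
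\]
\end{lemma}

\begin{proof}
Stationarity reads $\Lambda\hth=n^{-1}\sum_iu_ia_i$. For any sequence of unit vectors $v$, this gives
\[
\ip v{\Lambda m}=\E[u_1\ip{a_1}v]=\E[U\ip av]+o(1).
\]
Here we used \eqref{eq:cavity}, and \eqref{eq:law} after truncating $\ip av$. This is the first claim.

Next let $\mathcal T(B)=\E\tr(BH_1^{-1})/n=\E\tr(BH^{-1})/n+o(1)$. Expanding $\tr(BH^{-1}H)$ gives
\[
\frac1n\tr B=\mathcal T(B\Lambda)+\E\Big[\frac{\ell_1''(r_1)}n\ip{a_1}{BH^{-1}a_1}\Big]+o(1).
\]
Suppose $\Var\tau_1\to0$. By the Sherman--Morrison formula, Lemma \ref{lem:loo}, {\sf(H2)} and \eqref{eq:cavity}, the last expectation is $\E[-U_\tau'(t_1)\tr(BH_1^{-1})/n]+o(1)$. By \eqref{eq:law}, this is $\nu\mathcal T(B)+o(1)$. Replacing $B$ by $BQ$, we obtain
\begin{equation}\label{eq:resolvent}
\chi\,\mathcal T(B)=\frac\chi n\tr(BQ)+o(1).
\end{equation}
In the other case $\chi\to0$, and \eqref{eq:resolvent} is trivial. Taking $B=I$ gives the third claim.

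Finally, take the inner product of the stationarity equation with $B\xi$, and write $\xi=(\theta^{(1)}-m)+\Delta_1$. By exchangeability, Lemma \ref{lem:loo} and \eqref{eq:cavity},
\[
\E\ip{B\xi}{\Lambda\xi}=\E\big[U_\tau(t_1)\ip{a_1}{B(\theta^{(1)}-m)}\big]+\frac1n\E\big[U_\tau(t_1)^2\ip{a_1}{BH_1^{-1}a_1}\big]+o(1).
\]
The first sample is independent of $\theta^{(1)}$, and $\|\Delta_1\|\le C/\sqrt n$. So \eqref{eq:stein} and \eqref{eq:law} show that the first term is $-\nu\,\E\ip\xi{B\xi}+o(1)$. By {\sf(H2)} and \eqref{eq:law}, the second is $\chi^2\mathcal T(B)+o(1)$. Replacing $B$ by $BQ$ and using \eqref{eq:resolvent} gives $\E\ip\xi{B\xi}=\chi^2\tr(BQ^2)/n+o(1)$, which is the second claim.
\end{proof}

\subsection{Identification of the minimum}

Write $\vec Z=(Z_j)_{j\le p}$, and realize $Z$ as $\ip{Q\one}{\vec Z}/\|Q\one\|$. By Lemma \ref{lem:fixed}, $\alpha=\|b\|+o(1)$. Hence $\|S-S(\zeta)\|_{L^2}\to0$, and Gaussian integration by parts gives $\|\E[U\vec Z]+\nu b\|\to0$. By \eqref{eq:law}, \eqref{eq:cavity} and Lemma \ref{lem:fixed},
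\[
\E\min\hL=\E\ell(S+\tau U)+\tfrac12\ip m{\Lambda m}+\tfrac12\ip b{\Lambda b}+o(1).
\]
The choice $V=U\tr Q/n$ is admissible at $\zeta$, and $\|V-\tau U\|_{L^2}\to0$. So $L(\zeta)\le\E\min\hL+o(1)$.

Conversely, let $V'$ be admissible at $\zeta'=(m',b')$. We have $\ell'(S+\tau U)=-U$ and $\E[UV']\le\chi\Gamma(\zeta')$. Convexity of $\ell$ and Lemma \ref{lem:fixed} give
\begin{align*}
\E\ell(S(\zeta')+V')-\E\ell(S+\tau U)&\ge-\E[U(S(\zeta')-S)]-\chi\Gamma(\zeta')+\tau\chi^2\\
&\ge-\ip{\Lambda m}{m'-m}-\Big\langle\frac{\chi\one}{\sqrt n}-\nu b,\ b'-b\Big\rangle-o(1)(1+\|\zeta'-\zeta\|).
\end{align*}
Since $\chi\one/\sqrt n-\nu b=\Lambda b$, adding the penalties yields
\[
L(\zeta')\ge\E\min\hL+c\|\zeta'-\zeta\|^2-o(1)\qquad\text{uniformly in }\zeta' .
\]
Thus $\min L=\E\min\hL+o(1)$ and $\|\zeta_L-\zeta\|\to0$. Together with Lemma \ref{lem:conc} and \eqref{eq:law}, this proves the proposition under \eqref{eq:regular}.

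\subsection{Removing the regularity of the loss}\label{sec:remove}

For $M\ge1$, extend $\ell$ from $[-M,M]$ by its tangent lines, and convolve with the density $\frac M2e^{-M|t|}$. Set the result to zero on $E=\{\|a\|^2>2p\}$, and call it $\ell^M$. The derivative of this density is bounded in absolute value by $M$ times the density, so $\ell^M$ satisfies \eqref{eq:regular}. Moreover,
\[
\one_E\big(\ell(0)+\ell'(0)t\big)-M^{-2}\le\ell(t)-\ell^M(t)\le C(1+t^2)\big(\one_E+\one_{|t|>M}\big).
\]

By {\sf(H2)}, $\E[(1+\|a\|^2/n)\one_E]\to0$. Computing the mean and variance shows that $n^{-1}\sum_i\one_{E_i}\ell_i'(0)a_i\to0$ in $L^2$. The lower bound therefore gives, uniformly in $\theta$ and $\zeta$,
\[
\hL(\theta)\ge\hL^M(\theta)-M^{-2}-o_\P(1)(1+\|\theta\|),\qquad
L(\zeta)\ge L^M(\zeta)-M^{-2}-o(1)(1+\|\zeta\|).
\]
By the upper bound and \eqref{eq:ui}, at the minimizer $\hth^M$ of $\hL^M$ we have
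\[
\lim_{M\to\infty}\limsup_n\E\big(\hL(\hth^M)-\hL^M(\hth^M)\big)_+=0 .
\]
Likewise $\lim_M\limsup_n(L(\zeta^M)-\min L^M)_+=0$, where $\zeta^M$ is the point constructed above for $\ell^M$. Indeed, the admissible $V$ used there satisfies $|V|\le C(1+|S|)$, and $S$ is square-UI, both uniformly in $M$.

By strong convexity, the minima and minimizers for $\ell$ and $\ell^M$ differ by amounts that vanish as $n\to\infty$ and then $M\to\infty$. This completes the proof.\qed

\section{Verification of the conditions: proof of Proposition \ref{prop:verify}}\label{sec:verify}

\subsection{Restricted strong convexity}

\begin{lemma}\label{lem:smallball}
Suppose that the columns $X_j\in\R^n$ of $X$ are independent, that the entries are square-UI, and that $\E\min(|\ip{X_j}u|,1)\ge c_0>0$ for all $j$ and all unit $u$. Then {\sf(H3)} holds.
\end{lemma}

\begin{proof}
Let $\mathcal U=\{u:\|u\|=1,\ \|u\|_1\le\delta\sqrt n\}$, and let $h=p^{-1/2}\sum_j\omega_jX_j$ with independent random signs $\omega_j$. Truncating the entries of $X$ shows that the coordinates of $h$ are square-UI. For every $M$,
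\[
\E\sup_{u\in\mathcal U}\ip hu\le M\delta\sqrt n+\Big(\sum_i\E h_i^2\one_{|h_i|>M}\Big)^{1/2}.
\]
Choose $M$ large and then $\delta$ small, so that this is at most $c_0\sqrt p/8$. By symmetrization, contraction and the bounded differences inequality, w.h.p.
\[
\inf_{u\in\mathcal U}\frac1p\sum_j\min(|\ip{X_j}u|,1)\ge c_0/2 .
\]
So $\|X^{\sf T}u\|\ge c\sqrt n$ on $\mathcal U$. For unit $u\notin\mathcal U$, we have $c\sqrt n-(c/\delta)\|u\|_1<0$.
\end{proof}

\subsection{Independent features}

For $\varepsilon>0$, write each coordinate as a bounded centered variable plus a centered variable of variance at most $\varepsilon$. This gives {\sf(H1)}, and it shows that the variables $\ip{X_j}u$, $\|u\|=1$, are square-UI. Lemma \ref{lem:smallball} gives {\sf(H3)}. In {\sf(H2)}, the off-diagonal part has variance at most $2\|B\|_F^2\le2p$. The diagonal part is $o(p)$ in $L^1$ by the weak law for uniformly integrable variables. Condition {\sf(H4)} is vacuous. The Gaussian equivalent is a special case of this model.

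\subsection{Random features}

We use three published results.
\begin{itemize}
\item If $e_1,\dots,e_N$ are i.i.d.\ uniform on the sphere and $N\le Cd^{r-\epsilon}$, then the matrix $(P_r(\ip{e_i}{e_j}))_{ij}$ is $I+o_\P(1)$ in operator norm \cite[Proposition 3]{GMMM}.
\item A polynomial $V$ of degree $K$ in a Gaussian or spherical vector satisfies $\|V\|_{L^4}\le C_K\|V\|_{L^2}$ (hypercontractivity; see \cite{Beckner} for the sphere).
\item In the Gaussian case, if $V\ne0$, then $\P(|V|\le t\|V\|_{L^2})\le CKt^{1/K}$ \cite{CW}.
\end{itemize}

For such points $e_i$, w.h.p.\ $|\ip{e_i}{e_j}|\le d^{-1/2}\log d$ for all $i\ne j$. Laplace's formula states that $P_l(t)=\E(t+{\rm i}\sqrt{1-t^2}\,\vartheta)^l$, where $\vartheta$ is a coordinate of a uniform unit vector in $\R^{d-1}$. Hence $|P_l(t)|\le\E(t^2+\vartheta^2)^r$ for $l\ge2r$. Bounding row sums, we get w.h.p.
\begin{equation}\label{eq:gram}
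\sup_{l\ge2r}\Big(\big\|(P_l(\ip{e_i}{e_j}))_{ij}-I\big\|+\big\|(\ip{e_i}{e_j}^l)_{ij}-I\big\|\Big)=o(1).
\end{equation}

\emph{Condition {\sf(H1)}.} We have $\tr\Sigma=p\|\sigma\|_{L^2}^2$. The expansion of $t^r$ recalled in Section \ref{sec:poly} gives $\Sigma\succeq\mu_r^2(WW^{\sf T})^{\circ r}\succeq\frac12\mu_r^2I$. Let $\|v\|_\Sigma=1$, so that $\|v\|\le C$, and let $K\ge2r$. By \eqref{eq:gram}, the part of $\ip xv$ of Hermite degree above $K$ has $L^2$ norm at most $2s_K\|v\|$. The rest has $L^4$ norm at most $C_K$. Since $s_K\to0$, the family is square-UI.

\emph{Condition {\sf(H2)}.} Choose a Lipschitz $\sigma_\varepsilon$ within $\varepsilon\le1$ of $\sigma$ in $L^2$, and let $\tilde x_\varepsilon=\Sigma^{-1/2}\sigma_\varepsilon(Wz)$. Then $\E\|\tilde x-\tilde x_\varepsilon\|^2\le C\varepsilon^2p$, so the two quadratic forms differ by at most $C\varepsilon p$ in $L^1$. By the Gaussian Poincar\'e inequality,
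\[
\Var\ip{\tilde x_\varepsilon}{B\tilde x_\varepsilon}\le C_\varepsilon\|W\|^2\,\E\|\tilde x_\varepsilon\|^2=o(p^2),
\]
because $\|W\|^2\le C(1+p/d)$ w.h.p.

\emph{Condition {\sf(H3)}.} W.h.p.\ the matrix $X$ is unchanged if $\sigma$ is replaced by $\sigma_d(t)=\sigma(t)\one_{|t|\le\log d}$. Condition on the inputs $z_i$, which makes the columns i.i.d. We may assume that $\|z_i\|^2=d(1+O(d^{-1/3}))$ for all $i$, and that the Gram matrix bounds above hold for $e_i=z_i/\|z_i\|$.

The density of $\ip w{z_i}$ is proportional to $(1-t^2/\|z_i\|^2)^{(d-3)/2}$. On $|t|\le\log d$, it is uniformly $1+o(1)$ times the standard normal density. So the entries are square-UI. Moreover, in the expansion
\[
\sigma_d(\ip w{z_i})=\sum_l\mu_{l,i}\sqrt{N_l}\,P_l(\ip w{e_i}),
\]
we have $\mu_{l,i}\to\mu_l$ and $\sum_l\mu_{l,i}^2\to\sum_l\mu_l^2$, uniformly in $i$.

For unit $u$, the component of $\ip{X_j}u$ of degree $l$ has squared norm $(1+o(1))\sum_iu_i^2\mu_{l,i}^2$, uniformly over $l=r$ and $l\ge2r$. Hence $\|\ip{X_j}u\|_{L^2}\ge c$, and the part of degree above $K\ge2r$ has norm at most $s_K+o(1)$. By hypercontractivity, $\ip{X_j}u/\|\ip{X_j}u\|_{L^2}$ is square-UI, so Lemma \ref{lem:smallball} applies. By Markov's inequality, its conclusion also holds conditionally on $W$, for $W$ in a set of probability $1-o(1)$.

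\emph{Conditions {\sf(H4)} and {\sf(H5)}.} Suppose $0<f<1$ a.e. By {\sf(H1)}, $\P(|\ip xv|\ge c)\ge c$ when $\|v\|_\Sigma=1$. For small $c'$, we have $c'\le f(G)\le1-c'$ outside an event of probability $c/2$. This gives {\sf(H5)}, and hence $\P(T<0)>0$ in {\sf(H4)}. If also $\|v\|\to0$, then by \eqref{eq:gram}, $\ip xv$ is within $o(1)$ in $L^2$ of a polynomial of degree $2r$. By \cite{CW}, $T$ has no atom at zero.

\emph{The Gaussian equivalent.} Here $\Sigma\succeq s_1^2I$ and $\tr\Sigma=p\|\sigma\|_{L^2}^2$. The rest of {\sf(H1)}, and {\sf(H2)}, follow from Gaussian moment bounds. Given the inputs, the columns are independent, their entries are bounded in $L^4$, and they contain independent ${\sf N}(0,s_1^2I)$ noise. So Lemma \ref{lem:smallball} applies. The proof of {\sf(H4)} and {\sf(H5)} is unchanged.\qed

\section{Reduction to Gaussian scores: proof of Lemma \ref{lem:reduction}}\label{sec:reduction}

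Let $\Sigma_0=\Cov(g)$, whose spectrum lies in $[c,C]$. Let $\pi=\E[Gx]$. This vector equals $\mu_1W\beta^\star$ in setting (I) and $\Sigma\theta^\star$ in setting (II), and it is the same in the Gaussian equivalent.

\subsection{Covariances}

In setting (II) the two matrices $\Sigma$ coincide, and {\sf(H4)} is vacuous. Consider setting (I). Since $p\asymp d$, bounding row sums gives $(WW^{\sf T})^{\circ l}=I+o(1)$ uniformly in $l\ge3$. The identity $t^2=\frac{d-1}dP_2(t)+\frac1d$ and \cite[Proposition 3]{GMMM} then give, in operator norm,
\begin{equation}\label{eq:cov}
\Cov(x)=\Sigma_0+\frac{\mu_2^2}d\one\one^{\sf T}+o(1),\qquad\sup_{l\ge1}\|(WW^{\sf T})^{\circ l}\|\le C .
\end{equation}
So both matrices $\Sigma$ are nonnegative rank-one perturbations of $\Sigma_0$, up to $o(1)$. By interlacing, $\sum_{j\ge2}|\lambda_j^x-\lambda_j^g|=o(p)$, which proves the claim about eigenvalues.

If $\|v\|\to0$ and $\|v\|_\Sigma=1$, then the projection on $v$ has vanishing variance in either model. This requires $\mu_0\ne0$, and the limiting score is $\pm Y$. The labels are then not constant by assumption, so {\sf(H4)} holds.

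\subsection{The comparison vector}

Given $v$, let $m$ minimize $\ip m{\Sigma_0m}$ subject to $\|m\|\le\|v\|$ and $\ip\pi m=\ip\pi v$. By optimality,
\begin{equation}\label{eq:variational}
\ip{v-m}{\Sigma_0m}\ge0 .
\end{equation}
By Lagrange multipliers, $m=t(\rho I+(1-\rho)\Sigma_0)^{-1}\pi$ for some $\rho\in[0,1]$ and $t\in\R$. The value $\rho=1$ covers the case of a single feasible point. Either $\pi=0$ and $m=0$, or $\|\pi\|\ge c$ and $|t|\le C$.

In setting (II), it follows that $\|m\|_\infty\to0$. In setting (I), rotation invariance lets us take $\beta^\star$ uniform on the sphere and independent of $W$. Then w.h.p., for all bounded $v$,
\begin{equation}\label{eq:deloc}
\|W\beta^\star\|_\infty+\|m\|_\infty+\|WW^{\sf T}m\|_\infty+\frac{|\ip\one m|}{\sqrt p}\le\frac{C\log d}{\sqrt d}.
\end{equation}
Indeed, for fixed $\rho$ and $t=1$, each term is a maximum of at most $2p$ linear forms in $\beta^\star$ of bounded norm. Each term is also Lipschitz in $\rho$. So \eqref{eq:deloc} follows from concentration on the sphere and a union bound over a grid of mesh $1/d$.

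\subsection{A linear regression property}

Let $T$ and $V$ be the projections of the centered features on $m$ and $v$. Let $F=\alpha_1G+\alpha_2T$ with $\alpha_1,\alpha_2$ fixed. We claim that, in both models,
\begin{equation}\label{eq:regression}
\E[Ae^{{\rm i}F}]={\rm i}\,\E[AF]\,\E e^{{\rm i}F}+o(1)\qquad\text{for }A\in\{G,T,V\}.
\end{equation}
For the Gaussian equivalent, this holds exactly.

In setting (II), $F=\sum_je_jx_j$ with $\|e\|\le C$ and $\|e\|_\infty\to0$, where $x_j$ now denotes a coordinate of $x$. Uniform integrability gives $\E[x_je^{{\rm i}e_jx_j}]={\rm i}e_j(\E x_j^2+o(1))$ and $\E e^{{\rm i}e_jx_j}\to1$, uniformly in $j$. Independence and Cauchy--Schwarz then give \eqref{eq:regression}.

In setting (I), keep $m$ and $v$ fixed. By \eqref{eq:cov}, changing $\sigma$ by $\varepsilon$ in $L^2$ changes $T$ and $V$ by $O(\varepsilon)$ in $L^2$. So we may assume that $\sigma(t)-\mu_0=t\varphi(t)-\varphi'(t)$ with $\varphi\in C_c^\infty$. Such functions are dense among the centered ones, since a function orthogonal to all of them has distributional derivative zero. Gaussian integration by parts gives $\E[Ve^{{\rm i}F}]={\rm i}\,\E[\Theta e^{{\rm i}F}]$ and $\E[VF]=\E\Theta$, where
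\[
\Theta=\sum_jv_j\varphi(\ip{w_j}z)\ip{w_j}{\nabla F}.
\]
We have $\|\nabla^2F\|\le C\|m\|_\infty$, and hence $\|\nabla\Theta\|\le C\|W\nabla F\|_\infty+C\|m\|_\infty$.

The $j$th coordinate of $W\nabla F$ is $C\|m\|_\infty$-Lipschitz in $z$. Its mean is $\alpha_1(W\beta^\star)_j+\alpha_2\E[\sigma'(G)](WW^{\sf T}m)_j$. By \eqref{eq:deloc} and Gaussian concentration, $\E\|W\nabla F\|_\infty^2\to0$. The Poincar\'e inequality now gives $\Var\Theta\to0$, which proves \eqref{eq:regression} for $A=V$. For $A=T$, replace $v$ by $m$. For $A=G$, use $\Theta=\ip{\beta^\star}{\nabla F}$.

\subsection{Conclusion}

The variables $G,T,V$ are square-UI, by the truncation arguments of Section \ref{sec:verify}. Pass to a subsequence along which they converge jointly in law, and use the same letters for the limits.

By \eqref{eq:regression} with $A=G$ and $A=T$, the pair $(G,T)$ is centered Gaussian. Its covariance is the same in both models, since $\|(\Cov(x)-\Sigma_0)m\|\to0$ by \eqref{eq:cov} and \eqref{eq:deloc}. Write $T=c_1G+N$ with $N$ independent of $G$. In setting (I), $\Var N\ge s_1^2\limsup\|m\|^2$, which is positive if $c_1\ne0$.

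By \eqref{eq:regression} with $A=V$, the conditional expectation $\E[V\mid G,T]$ is the linear projection of $V$ on $G$ and $T$. The constraint $\ip\pi m=\ip\pi v$ gives $\E[(V-T)G]=0$, and \eqref{eq:variational} gives $\E[(V-T)N]\ge0$. Therefore
\[
\E[V\mid G,N]=c_1G+c_2N\qquad\text{for some }c_2\ge1 .
\]

It remains to match the means and include the labels. If $\mu_0\ne0$, add $p^{-1}\ip\one{v-m}\one$ to $m$. Since $|\ip\one v|\le\|v\|_\Sigma/|\mu_0|$, \eqref{eq:deloc} shows that this vector has norm $o(1)$. So it does not change the limit $T$, and the projections on $m$ and $v$ now have the same mean. Let $c_0$ be the limit of this mean along a further subsequence. If the features are centered, $c_0=0$.

The label depends on the features only through $G$, and it passes to the limit jointly with $(G,T,V)$. In setting (II), this holds because $f$ is a.e.\ continuous. In setting (I), $G$ is exactly Gaussian, so we can approximate $f$ in $L^1$ by continuous functions. The scores therefore converge to $T_0=Y(c_0+c_1G+N)$ and $T_1=Y(c_0+V)$. For convex $\psi$, two applications of Jensen's inequality give
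\[
\E\psi(T_1)\ge\E\psi\big(Y(c_0+c_1G+c_2N)\big)\ge\E\psi(T_0).
\]
This proves the lemma.\qed

\end{document}
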